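\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Condition}[Lemma]{Condition}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Xbar}{\bar{X}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\myroot}{{\text{\o}}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

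\title[Marginal dynamics and treewidth]{Marginal dynamics of probabilistic cellular automata on graphs of finite treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacker, Ramanan and Wu showed that the marginal dynamics of a probabilistic cellular automaton on a regular tree solve an autonomous recursion, the local-field equation. We determine all quasi-transitive graphs $G$ on which such a recursion exists, and the least number of particles whose joint law it must track. That number is $\tw(G^2)+1$, where $\tw$ denotes treewidth. Local-field equations therefore exist exactly when $G$ is quasi-isometric to a tree, the known equation on a regular tree has optimal size, and there is none on $\Z^d$ for $d\ge2$. For Markov random field initial states the lower bound excludes every autonomous description of the marginals. For i.i.d.\ initial states, a single Gaussian autoregression defeats every smaller equation based on conditional resampling. We also obtain a one-generation equation for a class of random graphs that may have cycles and that includes Galton-Watson trees, unimodular or not.
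\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a connected, locally finite graph, and let $N_v^+$ consist of the vertex $v$ and its neighbors. This paper concerns the synchronous dynamics
\begin{equation}\label{eq:system}
X_v(k+1)=F_v^k\big(X_{N_v^+}[k],\xi_v(k+1)\big),\qquad k\in\N_0,\ \ v\in V,
\end{equation}
where $X_v[k]=(X_v(0),\dots,X_v(k))$ is the history of the particle at $v$, the states lie in a Polish space $\X$, and the noises $\xi_v(k)$ are i.i.d. Such systems are known as \emph{probabilistic cellular automata}.

The particles in a finite set $W$ are driven by particles outside $W$, so there is no evident closed equation for their law. Lacker, Ramanan and Wu \cite{LRW} found one on the $\kappa$-regular tree, for an invariant initial state that is a second-order Markov random field. Their \emph{local-field equation} follows the $\kappa+1$ particles of one neighborhood. It replaces the missing particles by \emph{phantoms}, drawn from conditional laws of the solution itself. They gave analogous equations on Galton-Watson trees.

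Our goal is to find out on which graphs this is possible, and with how many particles. Write $G^r$ for the graph joining distinct vertices at distance at most $r$ in $G$. For a quasi-transitive graph and initial states that are Markov random fields of order $r\ge2$, we prove that
\[
\text{\emph{the least dimension of a local-field equation is }}\ \tw(G^r)+1 .
\]
An equation may couple finitely many sets of particles, and its dimension is the size of the largest set. If the treewidth is infinite, no equation exists. We begin with a simple graph that has cycles.

\subsection{Informal derivation of the local-field equations on the ladder}\label{se:ladder}

The ladder has vertices $i$ and $i'$ for $i\in\Z$, with $i$ joined to $i'$ and $i+1$, and $i'$ joined to $(i+1)'$. Suppose the system is invariant under all automorphisms. Take
\[
W=\{0,0',1,1',2\},
\]
that is, two consecutive rungs and one further vertex. To update $W$ we need the histories at $2'$, $3$, $-1$ and $(-1)'$. We sample them in this order, conditionally on the histories at
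\[
\{0',1,1',2\},\qquad \{1,1',2,2'\},\qquad \{0,0',1,1'\},\qquad \{-1,0,0',1'\},
\]
respectively. Each conditioning set separates the new vertex, in $G^2$, from all other vertices obtained so far. Histories form a second-order Markov random field, so this procedure yields the correct joint law. Moreover, each conditioning set together with its new vertex is an image of $W$ under an automorphism. All four conditional laws can therefore be read from the law of $X_W[k]$, and the recursion closes with five particles.

A neighborhood in the ladder has only four vertices, but four particles are not enough. Three consecutive rungs span a subgraph of $G^2$ of minimum degree $4$, so $\tw(G^2)\ge4$, and our lower bounds apply.

In general we use the cliques of a minimal chordal supergraph of $G^r$. This supergraph need not be invariant. What matters is that its cliques have bounded diameter, so that only finitely many occur up to symmetry.

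\subsection{Obstructions to closure}

A graph of large treewidth contains a \emph{bramble}, a family of connected sets that touch one another and that no small set of vertices can meet entirely. We place one random bit on each of these sets and prescribe the parity of the sum. The resulting field is Markov whatever the parity, and small sets of vertices learn nothing about the parity. The dynamics can nevertheless carry all the bits to one vertex. A symmetrized form of this example shows that small marginals do not determine their own future, by any method.

This argument says nothing about i.i.d.\ initial states, whose law is determined by one site. For these we study the autoregression in which each particle is replaced by a multiple of the sum over its neighborhood, plus Gaussian noise. Its covariances are sums over walks. Resampling phantoms from small sets discards some of the walks. A bramble shows that at least one walk is lost, and an extremal choice shows that the lost terms do not cancel.

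\subsection{Background and motivation}

Local-field equations describe large sparse networks, for which mean field limits fail; see the survey \cite{Ram} and the convergence theory in \cite{LRWconv}. They have been derived for diffusions on unimodular Galton-Watson trees \cite{LRWdiff}, and applied to epidemics \cite{CR} and to long-time behavior \cite{HR}. The underlying Markov property of histories holds on general graphs \cite{LRW,GR}, but the equations in these works are set on trees. So is the related dynamic cavity method \cite{NB,KM}, including its recent continuous-time formulation \cite{MP}. For the SIR epidemic, exact closures at cut vertices of finite networks with loops appear in \cite{Kiss}. We know of no earlier characterization of the graphs that admit local-field equations, and of no lower bound on their dimension.

Several of our tools are classical. Sequential sampling along a chordal graph is the junction tree method for graphical models \cite{Lau}. Brambles and their duality with treewidth are due to Seymour and Thomas \cite{ST}. Hiding a bit in a sum of uniform bits is additive secret sharing. Related constructions show that locally consistent marginals need not extend to a joint law \cite{Vor,AK}; our question is instead whether a Markov extension is unique. Walk expansions of Gaussian covariances are treated in \cite{MJW}.

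\subsection{Organization of the paper}

All results are stated in Section \ref{se:results}. In Section \ref{se:deterministic} we establish conditional independence and justify the equations on quasi-transitive graphs. The two lower bounds are proved in Section \ref{se:counter}, and random graphs are treated in Section \ref{se:branching}. Appendix \ref{se:app} contains the graph-theoretic construction.

\section{Statements of main results}\label{se:results}

\subsection{Common notation and terminology}\label{se:notation}

We write $\Law(Z)$ for a law, $\Law(Z\mid Y)$ for a regular conditional law, and $Z\perp Y\mid U$ for conditional independence. The metric of $G$ is $d$, and $B_\ell(v)$ is the ball of radius $\ell$ about $v$. For $W\subset V$ we put $x_W=(x_v)_{v\in W}$ and $N_W^+=\bigcup_{v\in W}N_v^+$.

An \emph{$r$-separation} is a partition $(A,S,B)$ of $V$ such that $d(u,v)>r$ for all $u\in A$ and $v\in B$. A field $Y=(Y_v)_{v\in V}$ is a \emph{Markov random field of order $r$} if $Y_A\perp Y_B\mid Y_S$ for every $r$-separation with $S$ finite.

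A graph is \emph{chordal} if it has no chordless cycle of length at least four. A finite graph $K$ has \emph{treewidth} $\tw(K)<m$ if it is contained in a chordal graph on the same vertices with no clique of $m+1$ vertices. The treewidth of an infinite graph is the supremum over its finite subgraphs. A \emph{bramble} is a family of nonempty connected vertex sets, any two of which intersect or are joined by an edge. We use the following theorem from \cite{ST}: \emph{a finite graph has treewidth at least $m$ if and only if it has a bramble such that every set of at most $m$ vertices misses one of its members.}

\subsection{The local-field equation on a quasi-transitive graph}

Fix an integer $r\ge2$. The noises take values in a Polish space $\Xi$.

\begin{Condition}\label{cond:main}
{\ }
\begin{enumerate}
\item $G$ is connected and locally finite, and $\Gamma$ is a subgroup of $\Aut(G)$ with finitely many orbits on $V$.
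\item Each $F_v^k\colon(\X^{k+1})^{N_v^+}\times\Xi\to\X$ is measurable, and
\[
F^k_{\gamma v}\big((x_{\gamma^{-1}u})_{u\in N^+_{\gamma v}},e\big)=F^k_v(x,e),\qquad \gamma\in\Gamma .
\]
\item The noises $\xi_v(k)$ are i.i.d.\ and independent of $X(0)$.
\item $X(0)$ is a Markov random field of order $r$, and its law is $\Gamma$-invariant.
\end{enumerate}
\end{Condition}

The next definition records which particles are followed and how phantoms are drawn.

\begin{Definition}\label{def:scheme}
A \emph{scheme} consists of nonempty finite sets $W_1,\dots,W_p\subset V$ and a recipe for each of them. The sets $\gamma W_i$, $\gamma\in\Gamma$, are the \emph{windows}. A \emph{recipe} for a window $W$ is a finite sequence of steps $(v_1,S_1),\dots,(v_n,S_n)$ such that, with $\Lambda_j=W\cup\{v_1,\dots,v_j\}$,
\[
v_j\notin\Lambda_{j-1},\qquad S_j\subset\Lambda_{j-1},\qquad S_j\cup\{v_j\}\text{ lies in a window},\qquad \Lambda_n\supset N_W^+ .
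\]
The \emph{dimension} of the scheme is $\max_i|W_i|$.
\end{Definition}

\begin{Construction}[Local-field equation of a scheme]\label{con:main}
Define processes $\Xbar^i=(\Xbar^i_w)_{w\in W_i}$, $i=1,\dots,p$, as follows.
\begin{enumerate}[(i)]
\item Take $\Xbar^i(0)\eqd X_{W_i}(0)$.
\item Given the processes up to time $k$, extend each $\Xbar^i$ using the recipe $(v_j,S_j)_{j\le n}$ for $W_i$:
\begin{itemize}
\item Put $Z_w=\Xbar^i_w[k]$ for $w\in W_i$.
\item For $j=1,\dots,n$ in turn, choose $\gamma\in\Gamma$ and an index $i'$ with $\gamma(S_j\cup\{v_j\})\subset W_{i'}$, and define the kernel
\[
\bar\Theta_j(\,\cdot\mid z)=\Law\big(\Xbar^{i'}_{\gamma v_j}[k]\ \big|\ (\Xbar^{i'}_{\gamma s}[k])_{s\in S_j}=z\big).
\]
Using fresh randomness, draw $Z_{v_j}$ from $\bar\Theta_j(\,\cdot\mid Z_{S_j})$.
\item With fresh independent copies $\bar\xi_w$ of the noise, set
\[
\Xbar^i_w(k+1)=F^k_w\big(Z_{N_w^+},\bar\xi_w\big),\qquad w\in W_i .
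\]
\end{itemize}
\end{enumerate}
\end{Construction}

We call the scheme \emph{exact} for $X$ if $\Xbar^i\eqd X_{W_i}$ for every $i$, whichever choices of $\gamma$, $i'$ and versions of the kernels are made. Our first result is proved in Section \ref{se:pfmain}.

\begin{Theorem}[Local-field equations on graphs of finite treewidth]\label{thm:main}
Let $G$ and $\Gamma$ satisfy Condition \ref{cond:main}(1), and suppose $\tw(G^r)<\infty$. There is a scheme of dimension at most $\tw(G^r)+1$, depending only on $(G,\Gamma,r)$, that is exact for every system satisfying Condition \ref{cond:main}. Every neighborhood $N_v^+$ lies in one of its windows.
\end{Theorem}

\begin{Remark}
On the $\kappa$-regular tree, $G^2$ is chordal and its maximal cliques are the sets $N_v^+$, so $\tw(G^2)+1=\kappa+1$. Take one neighborhood as the window, and draw each vertex at distance two from its center given the center, its parent and its earlier siblings. This is the equation of \cite[Theorem 2.3]{LRW}. Our proof uses the Markov property of $X(0)$ only for the separations that occur in the recipes, and for this scheme these follow from the hypothesis made there.
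\end{Remark}

\subsection{Optimality of the dimension}

Say that a family $\mathcal W$ of finite vertex sets is \emph{closed} if the following holds for any two systems that satisfy Condition \ref{cond:main} with the same state space, maps $F_v^k$ and noise law: if $\Law(X_W(0))$ is the same in both for all $W\in\mathcal W$, then so is $\Law(X_W)$. Any autonomous description of these marginals, whatever its form, requires $\mathcal W$ to be closed.

\begin{Theorem}[Small marginals do not determine their future]\label{thm:closure}
Let $G$ be connected and locally finite, let $m\in\N$ satisfy $m\le\tw(G^r)$, and fix $o\in V$ and $\varepsilon>0$. There are a finite set $\mathcal A$ and two $\Aut(G)$-invariant Markov random fields $X^0(0)$ and $X^1(0)$ of order $r$, whose states are subsets of $\mathcal A$, such that:
\begin{enumerate}[(i)]
\item $X^0_U(0)\eqd X^1_U(0)$ for every $U\subset V$ with $|U|\le m$;
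\item under the dynamics $X_v(k+1)=\bigcup_{u\in N_v^+}X_u(k)$, the laws of $X^0_o(k)$ and $X^1_o(k)$ are at total variation distance at least $1-\varepsilon$ for some $k$.
\end{enumerate}
\end{Theorem}

For i.i.d.\ initial states, a lower bound has to refer to the form of the equation. Consider the system
\begin{equation}\label{eq:gauss}
X_v(k+1)=b\sum_{u\in N_v^+}X_u(k)+\xi_v(k+1),
\end{equation}
where all $X_v(0)$ and $\xi_v(k)$ are independent standard Gaussians. On the regular tree this is an instance of the example in \cite[Appendix D]{LRW}.

\begin{Theorem}[Small schemes fail for i.i.d.\ initial states]\label{thm:gauss}
Let $G$ and $\Gamma$ satisfy Condition \ref{cond:main}(1), and let $b$ be a transcendental real number. Apply Construction \ref{con:main} to \eqref{eq:gauss}, with any scheme of dimension at most $\tw(G^2)$ and any versions of the kernels. Then $\Law(\Xbar^i)\ne\Law(X_{W_i})$ for some $i$. This remains true if the recipes are allowed to change with time.
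\end{Theorem}

Both theorems are proved in Section \ref{se:counter}. Together with Theorem \ref{thm:main} they give the following characterization.

\begin{Corollary}[Existence and least dimension]\label{cor:main}
Let $G$ and $\Gamma$ satisfy Condition \ref{cond:main}(1), and let $m\in\N$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\tw(G^r)<m$;
\item some scheme of dimension at most $m$ is exact for all systems satisfying Condition \ref{cond:main};
\item some nonempty family of nonempty sets, each with at most $m$ vertices, is closed.
\end{enumerate}
When $r=2$, they are also equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item some scheme of dimension at most $m$ is exact for \eqref{eq:gauss} with $b=1/\pi$.
\end{enumerate}
These statements hold for some $m$ if and only if $G$ is quasi-isometric to a tree. For a Cayley graph, this means that the group is virtually free.
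\end{Corollary}

\begin{proof}
Theorem \ref{thm:main} shows that (i) implies (ii). Construction \ref{con:main} uses the initial law only through its marginals on windows, so (ii) implies (iii). Theorem \ref{thm:closure}, with $o$ in a member of the family, shows that (iii) implies (i). For $r=2$, (iv) is a case of (ii), and it implies (i) by Theorem \ref{thm:gauss}.

A connected, locally finite, quasi-transitive graph has finite treewidth if and only if it is quasi-isometric to a tree \cite{KroMol,HLMR}. A Cayley graph of a finitely generated group has finite treewidth if and only if the group is virtually free \cite{KL,DW}. Apply these facts to $G^r$, which is quasi-isometric to $G$.
\end{proof}

For $r=2$ the least dimension is thus $\kappa+1$ on the $\kappa$-regular tree and $5$ on the ladder. It is finite on every cylinder $\Z\times(\Z/n\Z)^d$, and infinite on $\Z^d$ for $d\ge2$.

\begin{Remark}
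The Markov hypothesis cannot be dropped. If $G$ is infinite then $\tw(G^r)\to\infty$ as $r\to\infty$, since balls of radius $\lfloor r/2\rfloor$ are cliques of $G^r$. Hence no sets of bounded size are closed for all invariant initial laws. On the other hand, the set $\mathcal A$ in Theorem \ref{thm:closure} depends on $G$ and $m$, and particular dynamics may well admit smaller equations.
\end{Remark}

\subsection{Local-field equations on branching graphs}\label{se:branchresults}

We turn to random graphs built by attaching independent finite pieces. They are a random analogue of the context-free graphs of \cite{MS}.

A \emph{port} is a graph on $\{1,\dots,j\}$, $j\ge0$, in which some vertices are declared \emph{open}. A \emph{patch} over a port $p$ is a finite graph on $\{1,\dots,j'\}$, $j'\ge j$, that contains $p$ as an induced subgraph, together with a finite list of \emph{child ports}. A child port is an ordered set of vertices of the patch, with the induced edges and a choice of open vertices. The vertices outside $p$ are called \emph{new}. We require that:
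\begin{enumerate}[(a)]
\item new vertices are adjacent only to new vertices and to open vertices of $p$;
\item the open sets of the child ports are disjoint and consist of new vertices;
\item a child port contains all neighbors, in the patch, of its open vertices.
\end{enumerate}
Ports and patches are \emph{marked} by attaching an element of a Polish space to each vertex.

Let $Q$ be a probability kernel that assigns to each marked port a random marked patch over it, keeping the marks of the port. Start from the empty port and attach a patch drawn from $Q$, called the \emph{root patch}. Then attach independent patches to its child ports according to $Q$, and continue in this way. We say that the resulting marked graph, with its division into patches, is \emph{generated by $Q$}.

If a vertex $v$ is open in some port, its \emph{home} is the patch attached to that port. Otherwise its home is the patch in which it is new. By (a)--(c), all neighbors of $v$ lie in its home, so the graph is locally finite.

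\begin{Condition}\label{cond:branch}
{\ }
\begin{enumerate}
\item The marked graph $(G,X(0))$ is generated by a kernel $Q$.
\item In \eqref{eq:system}, $F_v^k$ is a measurable function $F^k$, the same for all $v$, of the history of $v$, the unordered collection of histories of its neighbors, and the noise.
\item The noises, indexed by the countable set of possible vertex addresses and by time, are i.i.d.\ and independent of the patches and initial states.
\end{enumerate}
\end{Condition}

\begin{Example}
{\ }
\begin{enumerate}[(a)]
\item For a rooted tree, let the root patch consist of the root and its children. To each other vertex $v$ associate the port formed by its parent and $v$, with $v$ open, and let the patch over it add the children of $v$. The Galton-Watson models of \cite[Conditions 2.6 and 2.12]{LRW} are of this form. So are multitype and periodic trees, with the type included in the state.
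\item A patch may attach random cliques or other finite graphs to an open vertex. Each new vertex is then open in the port formed by itself and its neighbors. This gives the trees of motifs used to model clustered networks \cite{KN}. Ports with several open vertices allow gluing along edges or larger sets.
\end{enumerate}
\end{Example}

\begin{Construction}[Local-field equation on a branching graph]\label{con:branch}
Define kernels $Q_k$, for marks in $\X^{k+1}$, as follows.
\begin{enumerate}[(i)]
\item Put $Q_0=Q$.
\item Given $Q_k$, a port $p$ and marks $x[k]$ on $p$:
\begin{itemize}
\item Draw a marked patch $P$ from $Q_k(p,x[k])$.
\item Over the child ports of $P$, independently draw phantom patches from $Q_k$.
\item With fresh noises, apply $F^k$ at each open vertex of $p$ and each new vertex of $P$. The home of each such vertex is $P$ or one of the phantom patches. Let $U$ be the vector of updated states at the open vertices of $p$.
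\item Let $Q_{k+1}(p,x[k+1])$ be the conditional law of $P$, with the histories of its new vertices extended to time $k+1$, given that $U$ equals the restriction of $x(k+1)$ to the open vertices. The vertices of $p$ carry the marks $x[k+1]$.
\end{itemize}
\end{enumerate}
\end{Construction}

The conditional laws are taken jointly measurable in $(x[k],U)$. Such versions exist because all spaces involved are standard Borel \cite[Chapter 1]{Kal}. The next result is proved in Section \ref{se:branching}.

\begin{Theorem}[Local-field equations characterize marginals on branching graphs]\label{thm:branch}
Suppose Condition \ref{cond:branch} holds. For every choice of versions in Construction \ref{con:branch} and every $k\in\N_0$, the marked graph $(G,X[k])$ is generated by $Q_k$. In particular, the root patch and its histories have law $Q_k(\emptyset)$.
\end{Theorem}

\begin{Remark}
On a Galton-Watson tree this equation carries one generation from each time to the next. In \cite{LRW}, two generations are carried unless the tree is unimodular. In exchange, our unknown is a kernel rather than a single law, and the recursion can be seen as a filtering form of the dynamic cavity method \cite{KM}. We make no claim of optimality here.

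The freedom to use any version is also useful. In \cite[Construction 2.9]{LRW} the kernel is specified almost everywhere for the law of the histories at the root and its first child, and is evaluated one generation deeper. These two laws can be mutually singular, and a particular version must then be singled out. This happens, for example, if the root has one child, every other vertex has two, and $X_v(1)$ is the degree of $v$.
\end{Remark}

\section{Interacting chains on deterministic graphs}\label{se:deterministic}

\subsection{Conditional independence}

The two lemmas below are slight extensions of \cite[Lemma 3.4 and Theorem 3.2]{LRW}. All random variables take values in Polish spaces.

\begin{Lemma}\label{lem:product}
Let $(\omega_i)$ be a finite or countable family that is conditionally independent given $Z$, and let $U_i$ be a measurable function of $(Z,\omega_i)$. Given $Z$ and all the $U_i$, the $\omega_i$ are independent, with laws $\Law(\omega_i\mid Z,U_i)$.
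\end{Lemma}

\begin{proof}
Let $\Theta_i(z,u;\cdot)$ be a version of $\Law(\omega_i\mid Z=z,U_i=u)$. Given $Z$, the pairs $(U_i,\omega_i)$ are independent, with laws $\Law(U_i\mid Z)(du_i)\,\Theta_i(Z,u_i;d\omega_i)$. Taking the product over $i$ shows that $\bigotimes_i\Theta_i(Z,U_i;\cdot)$ is the required conditional law.
\end{proof}

\begin{Lemma}\label{lem:mrf}
Let $X$ solve \eqref{eq:system} on a locally finite graph, with arbitrary measurable maps $F_v^k$ and with i.i.d.\ noises independent of $X(0)$. Let $(A,S,B)$ be a $2$-separation. If $X_A(0)\perp X_B(0)\mid X_S(0)$, then $X_A[k]\perp X_B[k]\mid X_S[k]$ for all $k$.
\end{Lemma}

\begin{proof}
Let $S_A$ be the set of vertices of $S$ with a neighbor in $A$, and let $S_B=S\setminus S_A$. Vertices of $A\cup S_A$ have no neighbor in $B$, and vertices of $B\cup S_B$ have none in $A$. Assume the claim at time $k$, and put $Z=X_S[k]$. Then
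\[
\omega_1=\big(X_A[k],\xi_{A\cup S_A}(k+1)\big),\qquad \omega_2=\big(X_B[k],\xi_{B\cup S_B}(k+1)\big)
\]
are independent given $Z$. Both $X_A[k+1]$ and $U_1=X_{S_A}(k+1)$ are functions of $(Z,\omega_1)$. Both $X_B[k+1]$ and $U_2=X_{S_B}(k+1)$ are functions of $(Z,\omega_2)$. Since $(Z,U_1,U_2)=X_S[k+1]$, Lemma \ref{lem:product} gives the claim at time $k+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{se:pfmain}

A step $(v_j,S_j)$ of a recipe is \emph{separating} if there is an $r$-separation $(A,S_j,B)$ with $v_j\in A$ and $\Lambda_{j-1}\setminus S_j\subset B$. The following is proved in Appendix \ref{se:app}.

\begin{Proposition}\label{prop:scheme}
Suppose Condition \ref{cond:main}(1) holds and $\tw(G^r)<m<\infty$. There is a scheme of dimension at most $m$ in which all steps are separating and every $N_v^+$ lies in a window.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
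Use this scheme with $m=\tw(G^r)+1$. We show by induction on $k$ that $\Xbar^i[k]\eqd X_{W_i}[k]$ for all $i$. For $k=0$ this is the initialization.

Assume it at time $k$, and fix $i$. By Condition \ref{cond:main}(2)--(4), the law of $X[k]$ is $\Gamma$-invariant. Hence $\bar\Theta_j$ is a version of $\Law(X_{v_j}[k]\mid X_{S_j}[k])$. The step is separating, and an $r$-separation is a $2$-separation, so Lemma \ref{lem:mrf} gives
\[
\bar\Theta_j\big(\,\cdot\mid X_{S_j}[k]\big)=\Law\big(X_{v_j}[k]\mid X_{\Lambda_{j-1}}[k]\big)\quad\text{a.s.}
\]
Starting from $Z_{\Lambda_0}\eqd X_{\Lambda_0}[k]$, we obtain $Z_{\Lambda_j}\eqd X_{\Lambda_j}[k]$ for $j=1,\dots,n$ in turn. Now $\Lambda_n\supset N^+_{W_i}$, and both systems apply the same maps with independent noises of the same law. Therefore $\Xbar^i[k+1]\eqd X_{W_i}[k+1]$.
\end{proof}

\section{Counterexamples}\label{se:counter}

\subsection{Proof of Theorem \ref{thm:closure}}

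Every finite subgraph of $G^r$ is contained in $H^r$ when $H$ is the subgraph induced by a large enough ball about $o$. Fix such an $H$ with $\tw(H^r)\ge m$, and let $D$ be its diameter. Let $\B$ be a bramble in $H^r$ such that every set of at most $m$ vertices misses a member of $\B$.

\medskip\noindent\emph{Step 1: two fields on $H$.}
For $\theta\in\{0,1\}$, let $(\sigma_\beta)_{\beta\in\B}$ be uniform among the vectors of bits whose sum is $\theta$ modulo $2$. Put $\zeta_h=(\sigma_\beta)_{\beta\ni h}$ for each vertex $h$ of $H$. This field has two properties.
\begin{enumerate}[(Z1)]
\item If $|U|\le m$, the law of $\zeta_U$ does not depend on $\theta$.
\item If $(A,S,B)$ is an $r$-separation of $H$, then $\zeta_A\perp\zeta_B\mid\zeta_S$.
\end{enumerate}
For (Z1), note that $\zeta_U$ involves a proper subfamily of the bits, and any proper subfamily is i.i.d.\ uniform. For (Z2), each member of $\B$ that misses $S$ is connected in $H^r$, so it lies in $A$ or in $B$. Any two members intersect or are adjacent, so all those missing $S$ lie on the same side, say $B$. Every member meeting $A$ then meets $S$, and $\zeta_A$ is a function of $\zeta_S$.

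We shall place independent copies of $\zeta$ on copies of $H$ in $G$. Random names will tell the copies apart without breaking the symmetry.

\medskip\noindent\emph{Step 2: names.}
Let $(c_v)_{v\in V}$ be i.i.d.\ uniform colors in $\{1,\dots,q\}$, with $q$ chosen below. An \emph{embedding} is an injective graph homomorphism $\varphi\colon H\to G$, and its \emph{name} is $n_\varphi=c\circ\varphi$. Call $\varphi$ \emph{clean} if $c$ is injective on $B_{4D}(\varphi(o))$. For clean embeddings,
\begin{equation}\label{eq:names}
n_\varphi=n_{\varphi'}\ \text{ and }\ d\big(\varphi(H),\varphi'(H)\big)\le2D\quad\Longrightarrow\quad\varphi=\varphi',
\end{equation}
because both images then lie in $B_{4D}(\varphi(o))$. Let $L_v$ be the set of names of clean embeddings whose image contains $v$.

The set $L_v$ can be computed by a deterministic dynamics of the form \eqref{eq:system} started from $c$. By repeatedly taking unions over neighborhoods, each vertex $u$ learns the set of colors in $B_{4D}(u)$. In the same way it learns the pairs of colors on edges with an endpoint in $B_D(u)$. It compares the number of colors with $|B_{4D}(u)|$. If the two agree, its data identify the names of all embeddings with $\varphi(o)=u$, and these embeddings are clean. The names are passed on for $D$ further steps, and each $v$ retains those in which $c_v$ occurs. By cleanness, the retained names form $L_v$.

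Let $Y_v$ be the history of $v$ in this computation. It takes values in a finite set independent of $v$, and it determines $c_v$ and $L_v$. The field $Y$ is $\Aut(G)$-invariant. By Lemma \ref{lem:mrf}, $Y_A\perp Y_B\mid Y_S$ for every $2$-separation.

The \emph{trace} of $\varphi$ on $U\subset V$ consists of $n_\varphi$ and the restriction of $\varphi^{-1}$ to $U\cap\varphi(H)$. We claim that
\begin{equation}\label{eq:trace}
Y_U\text{ determines the traces on $U$ of the clean embeddings meeting $U$.}
\end{equation}
Indeed, by \eqref{eq:names}, a name $n\in L_u$ belongs to exactly one clean embedding through $u$, and this embedding sends $n^{-1}(c_u)$ to $u$. Again by \eqref{eq:names}, occurrences of the same name at $u$ and $u'$ come from the same embedding if and only if $d(u,u')\le D$.

\medskip\noindent\emph{Step 3: the initial states.}
Given $Y$, attach to each clean embedding $\varphi$ an independent copy $(\sigma^\varphi,\zeta^\varphi)$ of the variables in Step 1, with parity $\theta$. Define
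\[
X^\theta_v(0)=\{Y_v\}\cup\big\{(n_\varphi,\beta,\sigma^\varphi_\beta):\ \varphi\text{ clean},\ \beta\in\B,\ v\in\varphi(\beta)\big\}.
\]
This is a subset of a finite set $\mathcal A$, the disjoint union of the possible values of $Y_v$ and of the triples. The field is $\Aut(G)$-invariant. Given $Y$, knowing $X^\theta_U(0)$ amounts to knowing $\zeta^\varphi_{\varphi^{-1}(U)}$ for all clean $\varphi$. Since $|\varphi^{-1}(U)|\le|U|$, assertion (i) follows from (Z1).

We check the Markov property, writing $X$ for $X^\theta(0)$. Let $(A,S,B)$ be an $r$-separation of $G$. By \eqref{eq:trace}, $\Law(X_S\mid Y)$ depends only on $Y_S$. Also $X_S$ determines $Y_S$. Hence $\Law(Y\mid X_S)=\Law(Y\mid Y_S)$, and so
\begin{equation}\label{eq:Yindep}
Y_A\perp Y_B\mid X_S .
\end{equation}
Embeddings do not increase distances, so $(\varphi^{-1}(A),\varphi^{-1}(S),\varphi^{-1}(B))$ is an $r$-separation of $H$ for each $\varphi$. By Lemma \ref{lem:product} and (Z2), $X_A$ and $X_B$ are independent given $(Y,X_S)$. The conditional law of $X_A$ is determined by $Y_A$, $X_S$ and the traces on $A\cup S$. By \eqref{eq:trace} it is therefore a function of $(Y_A,X_S)$. Likewise, that of $X_B$ is a function of $(Y_B,X_S)$. Averaging over $Y$ and using \eqref{eq:Yindep} gives $X_A\perp X_B\mid X_S$.

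\medskip\noindent\emph{Step 4: the dynamics.}
Under the union rule, $X_o^\theta(D)$ is the union of the initial states in $B_D(o)$. Consider the event that this set contains triples $(n,\beta,\sigma_\beta)$, one for each $\beta\in\B$, with a common name $n$ and with $\sum_\beta\sigma_\beta$ odd. By \eqref{eq:names}, all triples in $X_o^\theta(D)$ with a given name come from a single embedding. The event thus has probability zero when $\theta=0$. When $\theta=1$, it occurs whenever the inclusion of $H$ in $G$ is clean. This has probability at least $1-|B_{4D}(o)|^2/q$, which exceeds $1-\varepsilon$ for large $q$. This proves (ii). \qed

\subsection{Proof of Theorem \ref{thm:gauss}}

Fix the family of windows, and let $m\le\tw(G^2)$ be its dimension. Windows have bounded diameter, so only finitely many meet any given finite set.

A \emph{route} is a finite sequence of vertices in which every step is declared \emph{short} or \emph{long}. A short step covers distance at most $1$ in $G$ and has \emph{cost} $1$. A long step covers distance at most $2$ and has cost $2$. Steps of length zero are allowed.

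Given a recipe $(v_j,S_j)_{j\le n}$ for a window $W$, we define \emph{traceable} routes from a vertex of $\Lambda_n$ recursively. Every route starting in $W$ is traceable. A route starting at $v_j$ is traceable if it visits $S_j$ and its part from the first such visit onward is traceable.

\begin{Lemma}\label{lem:route}
There are a window $W$, a vertex $w\in W$ and an integer $\ell_0$ with the following property. For every recipe for $W$, some route from $N_w^+$ to $W$ begins with a short step, has cost at most $\ell_0$, and is not traceable.
\end{Lemma}

\begin{proof}
In this proof, paths and connectedness refer to $G^2$. Choose a bramble $\B$ in a finite subgraph of $G^2$ such that every set $U$ with $|U|\le m$ misses a member. The members missing $U$ all lie in one component $C(U)$ of $G^2-U$. Note that $C(U')\subset C(U)$ when $U\subset U'$.

Fix a finite connected set $T$ that contains all members of $\B$ and meets some window. Among the finitely many windows meeting $T$, choose $W$ such that $C=C(W)$ is minimal under inclusion. Since $G$ is connected and $C\ne V$, some edge of $G$ joins a vertex $v\in C$ to a vertex $w\notin C$, and necessarily $w\in W$. Fix a finite connected set $P\subset C$ containing $v$ and a member of $\B$.

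\emph{Claim.} If $y\in P$, $S\cap P=\emptyset$, and $S\cup\{y\}$ lies in a window, then some path from $y$ to $W$ avoids $S$.

Indeed, $P\subset C(S)$. If there were no such path, $C(S)$ would miss $W$ and hence lie in $C$. A window $W'\supset S\cup\{y\}$ would then satisfy $C(W')\subset C(S)\setminus\{y\}\subsetneq C$. It would also meet $T$, since otherwise $T\subset C(W')\subset C$, whereas $T$ meets $W$. This contradicts the choice of $W$ and proves the claim. There are finitely many such pairs $(y,S)$, so the paths can be taken of length at most some $\ell_1$.

Now take any recipe for $W$. Start at $v\in N_W^+\setminus W$ with a short step of length zero, and use long steps from then on. Suppose the route has reached a vertex $v_j\in P$. If $S_j$ meets $P$, follow a shortest path within $P$ to $S_j$. It first visits $S_j$ at its endpoint. This endpoint is in $P$, hence not in $W$, so it is $v_{j'}$ for some $j'<j$. Repeat from there. After fewer than $|P|$ such moves we reach some $v_j\in P$ with $S_j\cap P=\emptyset$. Finish with a path from $v_j$ to $W$ that avoids $S_j$, as given by the claim. This route is not traceable, and its cost is at most $\ell_0=1+2|P|^2+2\ell_1$.
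\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Take $W$, $w$ and $\ell_0$ from Lemma \ref{lem:route}. After applying an element of $\Gamma$, we may assume $W=W_i$. Put $k=\ell_0$, and let $(v_j,S_j)_{j\le n}$ be the recipe used for $W$ at time $k$.

By the lemma there is $s\in W$ for which the following set $\mathcal U$ contains a route of cost at most $k$: the set of untraceable routes from $N_w^+$ to $s$ that begin with a short step. Let $\ell$ be the least cost in $\mathcal U$. Let $f$ be the largest number of short steps in a route of $\mathcal U$ of cost $\ell$. Then $1\le f\le\ell\le k$.

\medskip\noindent\emph{Step 1: reduction to a rational function.}
Index the variables in $X[k]$ by points $z=(v,t)\in V\times\{0,\dots,k\}$, and put $z_*=(s,k-f)$. Define a matrix $M$ by $M((v,t+1),(u,t))=1$ for $u\in N_v^+$, with all other entries zero. The degrees of $G$ are bounded, so $M$ is a bounded nilpotent operator on $\ell^2$. By \eqref{eq:gauss}, the covariance of $X[k]$ is
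\[
\Sigma=(I-bM)^{-1}(I-bM^\top)^{-1}.
\]
It is positive definite for every real $b$, and its entries are polynomials in $b$ with integer coefficients. For $z$ over $v_j$ and $z'$ over $S_j$, let $h_j(z,z')$ be the coefficient of $X_{z'}$ in the conditional mean of $X_z$ given $X_{S_j}[k]$. Define $g$ on the points over $\Lambda_n$ by
\begin{equation}\label{eq:g}
g(z)=\Sigma(z,z_*)\ \text{ for $z$ over }W,\qquad g(z)=\sum_{z'}h_j(z,z')\,g(z')\ \text{ for $z$ over }v_j,
\end{equation}
and set
\[
\delta(b)=\sum_{u\in N_w^+}\big[\Sigma((u,k),z_*)-g(u,k)\big].
\]
This is a rational function of $b$ with rational coefficients and no real poles.

Suppose that Construction \ref{con:main} gives the correct laws on all of $W_1,\dots,W_p$. At time $k$, each $\bar\Theta_j$ then agrees Lebesgue-almost everywhere with the Gaussian conditional law of $X_{v_j}[k]$ given $X_{S_j}[k]$. By induction on $j$, each $Z_{\Lambda_j}$ is a nondegenerate Gaussian vector, whatever the versions, and $\Cov(Z_z,Z_{z_*})=g(z)$. Consequently,
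\[
\Cov\big(X_w(k+1),X_s(k-f)\big)-\Cov\big(\Xbar^i_w(k+1),\Xbar^i_s(k-f)\big)=b\,\delta(b).
\]
The left side is zero, so $\delta(b)=0$. Since $b$ is transcendental, $\delta$ must vanish identically. We obtain a contradiction by expanding $\delta$ near $0$.

\medskip\noindent\emph{Step 2: expansion in walks.}
We have $\Sigma^{-1}=I-J$ with $J=b(M+M^\top)-b^2M^\top M$. The entries of $J$ describe two kinds of steps:
\begin{itemize}
\item short steps from $(u,t)$ to $(u',t\pm1)$ with $d(u,u')\le1$, of weight $b$;
\item long steps from $(u,t)$ to $(u',t)$ with $d(u,u')\le2$ and $t<k$, of weight $-b^2|N_u^+\cap N_{u'}^+|$.
\end{itemize}
A \emph{walk} is a sequence of such steps in $V\times\{0,\dots,k\}$, and its weight is the product of their weights. Forgetting the time coordinate turns a walk into a route, whose cost is the power of $b$ in the weight. For small $|b|$, the absolute row sums of $J$ are bounded by a constant less than $1$. Then $\Sigma=\sum_{a\ge0}J^a$, so $\Sigma(z,z')$ is the absolutely convergent sum of the weights of all walks from $z$ to $z'$.

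For $z$ over $v_j$, let $\tilde h_j(z,z')$ be the total weight of the walks from $z$ to $z'$ whose only point over $S_j$ is the last one. Splitting a walk at its first point over $S_j$ gives
\[
\Sigma(z,z'')=\sum_{z'}\tilde h_j(z,z')\,\Sigma(z',z'')\qquad\text{for all $z''$ over }S_j .
\]
These are the normal equations of the regression, so $\tilde h_j=h_j$. By \eqref{eq:g} and induction on $j$, $g(z)$ is the total weight of the walks from $z$ to $z_*$ with traceable routes. Therefore $\delta(b)$ is the total weight of the walks from $N_w^+\times\{k\}$ to $z_*$ with untraceable routes.

\medskip\noindent\emph{Step 3: the leading term.}
No long step is available at time $k$, so each of these walks begins with a short step. Its route is thus in $\mathcal U$ and has cost at least $\ell$. Suppose the cost equals $\ell$. The walk has at least $f$ short steps, because it descends from time $k$ to time $k-f$. It has at most $f$, by the choice of $f$. Hence it has exactly $(\ell-f)/2$ long steps, and its weight is a positive integer times $(-1)^{(\ell-f)/2}b^\ell$.

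At least one such walk exists. To get it, take a route in $\mathcal U$ of cost $\ell$ with $f$ short steps, start it at time $k$, and let each short step decrease the time. The coefficient of $b^\ell$ in $\delta$ is therefore a nonempty sum of nonzero terms of one sign. So $\delta$ does not vanish identically, which is the desired contradiction. Only the recipe at time $k$ was used, and $k$ depends only on the windows. The last assertion of the theorem follows as well.
\end{proof}

\section{Branching graphs}\label{se:branching}

The empty port has generation $0$. A patch has the generation of the port to which it is attached, and its child ports belong to the next generation. Each generation is finite. Let $\mathcal F_n^k$ be generated by the patches of generation less than $n$ and the histories of their vertices up to time $k$. The statement that $(G,X[k])$ is generated by $Q_k$ means the following: for every $n$, given $\mathcal F_n^k$, the marked patches over the ports $p$ of generation $n$ are independent, with laws $Q_k(p,X_p[k])$.

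\begin{proof}[Proof of Theorem \ref{thm:branch}]
The case $k=0$ is Condition \ref{cond:branch}(1). Assume the result at time $k$, and fix $n$.

Let $\mathcal G$ be generated by $\mathcal F_n^k$ and the noises $\xi_u(k+1)$ at the vertices $u$ whose home has generation less than $n$. For these vertices, $X_u(k+1)$ is $\mathcal G$-measurable. Every other vertex in a patch of generation less than $n$ is open in exactly one port of generation $n$.

For each port $p$ of generation $n$, let $\omega_p$ consist of:
\begin{itemize}
\item the patch $P_p$ over $p$ and the patches over the child ports of $P_p$, with their histories up to time $k$;
\item the noises at time $k+1$ at the open vertices of $p$ and the new vertices of $P_p$.
\end{itemize}
These sets of noises are disjoint from one another and from those in $\mathcal G$. Apply the induction hypothesis to generations $n$ and $n+1$. It shows that, given $\mathcal G$, the $\omega_p$ are independent, and each has the law of the variables drawn in Construction \ref{con:branch}(ii) for the marked port $(p,X_p[k])$.

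Let $U_p$ be the vector of states at time $k+1$ at the open vertices of $p$. Both $U_p$ and the states at time $k+1$ of the new vertices of $P_p$ are the functions of $(p,X_p[k],\omega_p)$ specified in that construction. Put $\mathcal G'=\mathcal G\vee\sigma(U_p:p\text{ of generation }n)$. By Lemma \ref{lem:product}, given $\mathcal G'$, the patches $P_p$ with their histories up to time $k+1$ are independent, with laws $Q_{k+1}(p,X_p[k+1])$. Any jointly measurable version may be used here. Indeed, given $\mathcal G$, the vector $U_p$ has exactly the law with respect to which the disintegration in Construction \ref{con:branch} was taken.

Finally, $\mathcal F_n^{k+1}\subset\mathcal G'$, and the laws $Q_{k+1}(p,X_p[k+1])$ are $\mathcal F_n^{k+1}$-measurable. By the tower property, the same conclusion holds given $\mathcal F_n^{k+1}$. This completes the induction.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:scheme}}\label{se:app}

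Write $K=G^r$. The \emph{boundary} of a set in a graph consists of the vertices outside the set that have a neighbor in it. We denote boundaries in $K$ by $\partial$. The first lemma adapts standard facts about minimal chordal completions of finite graphs \cite{RTL,PS}, together with a finiteness argument of Thomassen and Woess \cite{TW}.

\begin{Lemma}\label{lem:chordal}
There is a chordal graph $K^*\supset K$ on $V$ whose cliques have at most $m$ vertices and whose edges join vertices at bounded distance in $G$.
\end{Lemma}

\begin{proof}
Consider the chordal graphs on $V$ that contain $K$ and have no clique of $m+1$ vertices. This class is defined by conditions that each involve finitely many pairs of vertices, so it is compact in the product topology. Any finitely many of the conditions can be met, because $\tw(K)<m$. The class is therefore nonempty. It contains the intersection of each of its chains, so by Zorn's lemma it has a minimal element $K^*$.

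We first show that
\begin{equation}\label{eq:tight}
\parbox{0.82\textwidth}{if $S$ is a clique of $K^*$ and $C$ is a component of $K-S$, then every $K^*$-neighbor of $C$ lies in $C\cup\partial C$.}
\end{equation}
Delete from $K^*$ all edges between $C$ and $V\setminus(C\cup\partial C)$. The result contains $K$. It consists of two induced subgraphs of $K^*$ glued along the clique $\partial C\subset S$, so it is chordal. By minimality no edge was deleted, which proves \eqref{eq:tight}.

Let $xy$ be an edge of $K^*$ that is not in $K$. Removing it creates a chordless cycle of length at least four, of which $xy$ is the only chord in $K^*$. This chord cuts the cycle into two chordless cycles of $K^*$, which must be triangles. So $x$ and $y$ have common $K^*$-neighbors $a$ and $a'$ that are not adjacent in $K^*$.

Remove $a$ and its neighbors from $K^*$, let $C^*$ be the component containing $a'$, and let $S$ be the boundary of $C^*$ in $K^*$. Then $S$ consists of neighbors of $a$, contains $x$ and $y$, and separates $a$ from $a'$. It is a clique: two nonadjacent vertices of $S$, a shortest path between them through $C^*$, and $a$ would form a chordless cycle. Hence $|S|\le m$. By \eqref{eq:tight}, the components of $K-S$ containing $a$ and $a'$ both have $x$ and $y$ in their boundaries.

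If the edges of $K^*$ had unbounded length, we would thus obtain sets $S_n$ with $|S_n|\le m$, distinct components $C_n$ and $C_n'$ of $K-S_n$, and vertices $x_n,y_n\in\partial C_n\cap\partial C'_n$ with $d(x_n,y_n)\to\infty$. These properties involve only $K$, so they are preserved by $\Gamma$. Applying elements of $\Gamma$ and passing to a subsequence, we may assume that:
\begin{itemize}
\item $x_n=x$ is fixed;
\item $C_n$ and $C_n'$ contain fixed $K$-neighbors $u$ and $u'$ of $x$, respectively;
\item $S_n=S\cup R_n$, where $S$ is fixed and $d(x,R_n)\to\infty$.
\end{itemize}
For large $n$ we have $y_n\notin S$, so $C_n\cup\{y_n\}\cup C_n'$ is connected in $K$ and avoids $S$. Hence some path in $K-S$ joins $u$ to $u'$. This fixed path avoids $R_n$ for large $n$, contradicting $C_n\ne C_n'$.
\end{proof}

\begin{Lemma}\label{lem:dominate}
In a chordal graph, let $C$ be a connected set whose boundary $S$ is a finite clique. Then some vertex of $C$ is adjacent to all of $S$.
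\end{Lemma}

\begin{proof}
Choose $u_0\in C$ with the largest number of neighbors in $S$, and suppose it is not adjacent to some $s\in S$. Let $u_0,\dots,u_l$ be a shortest path in $C$ to a neighbor of $s$. For $s'\in S$ adjacent to $u_0$, let $u_i$ be the last neighbor of $s'$ on this path. If $i<l$, then $s',u_i,\dots,u_l,s$ is a chordless cycle of length at least four. So $u_l$ is adjacent to every such $s'$, and also to $s$. This contradicts the choice of $u_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scheme}]
Let $K^*$ be as in Lemma \ref{lem:chordal}. It is locally finite. Its cliques have bounded diameter in $G$, so they lie in finitely many $\Gamma$-orbits of subsets of $V$. Choose nonempty cliques $W_1,\dots,W_p$ representing these orbits. Every nonempty clique of $K^*$ is then a window. This includes each $N_v^+$, since $r\ge2$.

Fix $W=W_i$. We enlarge $\Lambda=W$ one vertex at a time, preserving the property that each component of $K^*-\Lambda$ has a clique as its boundary in $K^*$. This holds at the start because $W$ is a clique.

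Let $y\in N_W^+\setminus\Lambda$. Let $C$ be the component of $K^*-\Lambda$ containing $y$, and let $S\subset\Lambda$ be its boundary in $K^*$. By Lemma \ref{lem:dominate} there is $u\in C$ such that $S\cup\{u\}$ is a clique, and hence a window. Take $(u,S)$ as the next step. No edge of $K^*$, and so none of $G^r$, joins $C$ to $V\setminus(C\cup S)$. Thus $(C,S,V\setminus(C\cup S))$ is an $r$-separation, and the step is separating. The components of $C\setminus\{u\}$ have their boundaries in $S\cup\{u\}$, and the other components are unchanged. So the property is preserved when $u$ is added to $\Lambda$.

Repeat this with the same $y$ until $y\in\Lambda$. To see that the process stops, fix a neighbor $w\in W$ of $y$. At every step $w\in S$, so the added vertex is one of the finitely many $K^*$-neighbors of $w$. Treating the vertices of $N_W^+$ in turn gives a recipe for $W$ in which all steps are separating.
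\end{proof}

\end{document}
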